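\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathbf A}
\newcommand{\Fr}{\mathbf F}
\newcommand{\two}{\mathbf 2}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\VV}{\mathsf V}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\begin{document}

\title[Almost structural completeness of joins]{Almost structural completeness of joins\\ of varieties of closure algebras}
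\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Almost structural completeness, hereditary structural completeness, closure algebras, varietal join, admissible rules.}
\subjclass[2020]{08C15, 03B45, 06E25, 03B55.}

\begin{abstract}
Dzik and Stronkowski proved that the join of a structurally complete variety $\U$ of closure algebras with a variety $\W$ of monadic algebras is almost structurally complete. We find the largest variety which may replace the variety of monadic algebras in this theorem. It is defined by excluding eight finite algebras, and its subvarieties are exactly the hereditarily almost structurally complete varieties. We also find the largest replacement when $\U$ is only assumed to be almost structurally complete.

The underlying result is a description of all $\W$ such that, for every variety $\U$ of McKinsey algebras, $\U\vee\W$ is almost structurally complete if and only if $\U$ is structurally complete. These are the almost structurally complete varieties whose McKinsey members form a hereditarily structurally complete variety. No finiteness condition is imposed on $\U$.
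\end{abstract}

\maketitle

\section{Introduction}

A rule is \emph{admissible} in a logic if the set of theorems is closed under it. It is \emph{passive} if no substitution turns all its premises into theorems. A logic is \emph{structurally complete} (SC) if it derives all its admissible rules, and \emph{almost structurally complete} (ASC) if it derives all those that are not passive. We deal with normal extensions of S4, and apply the same terms to the corresponding varieties of closure algebras. The intersection of logics corresponds to the join of varieties. A variety is \emph{hereditarily} (A)SC if all its subvarieties are (A)SC.

The main construction of Dzik and Stronkowski \cite[Theorems 8.7 and 8.11]{DS} starts with an SC variety $\U$ and a non-minimal variety $\W$ of monadic algebras. They show that $\U\vee\W$ is ASC and not SC. If $\U$ contains the algebra of the three-point fork, then the join also has a finitely presented unifiable algebra that embeds into no free algebra, and its unification is not unitary. Our aim is to determine the range of this construction.

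The main result is Theorem \ref{thm:main}. Let $\W^M$ be the class of McKinsey algebras in $\W$. We prove that the equivalence
\[
\U\vee\W\text{ is ASC}\quad\Longleftrightarrow\quad\U\text{ is SC}
\]
holds for all varieties $\U$ of McKinsey algebras exactly when $\W$ is ASC and $\W^M$ is hereditarily SC. (Every SC variety consists of McKinsey algebras. For monadic $\W$ the variety $\W^M$ is generated by the two-element algebra.) We also describe these $\W$ in terms of finite frames.

Two optimal forms of the Dzik--Stronkowski theorem follow. Firstly, the monadic algebras may be replaced by a given variety if and only if that variety is hereditarily ASC, and this happens if and only if it omits eight frames (Theorem \ref{thm:hereditary}). Secondly, if $\U$ is allowed to be any ASC variety, then the possible replacements are exactly the joins of a hereditarily SC variety and a monadic one (Theorem \ref{thm:ASC}). The conclusions about unification carry over to the new joins (Theorem \ref{thm:unification}).

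The proof in \cite{DS} decomposes the finitely generated free algebras of $\U\vee\W$ into direct products. This is no longer possible in general, since the frames of $\U$ and $\W$ may overlap at every depth. Instead we construct substitutions which turn all $\W$-models into $\U$-models and keep a prescribed formula satisfiable (Sections \ref{sec:tight}--\ref{sec:free}).

Section \ref{sec:examples} contains two limiting examples. In the first one the join of two finitely generated SC varieties is not ASC. The second one shows that the main result becomes false if the displayed equivalence is weakened to the implication from right to left. We do not classify the individual varieties $\W$ with that weaker property.

\subsection*{Historical notes}
SC goes back to Pogorzelski \cite{Pog}. For the algebraic theory of ASC see \cite{AU,DS}. Dzik and Wojtylak \cite{DW} proved that all extensions of S4.3 have projective unification, so S4.3 is hereditarily ASC.

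Hereditarily SC intermediate logics were described by Citkin \cite{Cit78,Cit25}, and hereditarily SC transitive modal logics by Rybakov \cite{Ryb95}. These theorems were revisited by means of duality in \cite{BM,Carr}. For McKinsey varieties, the equivalence (2)$\Leftrightarrow$(3) of Theorem \ref{thm:hereditary} is the S4 case of Rybakov's theorem. Section \ref{sec:towers} adapts the structure theory from these works to frames with proper final clusters. Tight predecessors and their connection with projectivity come from the work of Ghilardi \cite{Ghi}, Iemhoff \cite{Iem} and Je\v r\'abek \cite{Jer}. The closest earlier result on joins known to us is that of \cite{DS}.

\section{Concepts from duality theory}

By a variety we mean a nontrivial variety of closure algebras. The free algebras of $\V$ of ranks $k$ and $\aleph_0$ are $\Fr_\V(k)$ and $\Fr_\V$, and $\two$ is the two-element algebra. The operators $\VV$ and $\QQ$ give the generated variety and quasivariety. Thus $\V$ is SC iff $\V=\QQ(\Fr_\V)$. A \emph{McKinsey algebra} is a closure algebra satisfying $\Box\Diamond x\leq\Diamond\Box x$.

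A \emph{space} is a descriptive S4-frame $(X,\leq)$. Its dual algebra $X^+$ consists of the clopen sets, with $\Diamond C=\down C$. We write $X\in\V$ for $X^+\in\V$, and otherwise say that $\V$ \emph{omits} $X$. A \emph{morphism} is a continuous map with $f(\up x)=\up f(x)$ for all $x$. The expressions ``image'' and ``maps onto'' refer to morphisms. \emph{Valuations} take clopen values.

A \emph{frame} is always a finite space. A point $x$ \emph{sees} the points of $\up x$, and $X$ is \emph{rooted} if $X=\up x$ for some $x$. A cluster is \emph{final} if it is an upset, and \emph{proper} if it has at least two points. An \emph{end point} is a point with $\up x=\{x\}$. A frame is McKinsey iff it has no proper final cluster. The \emph{depth} of $x$ is the supremum of the numbers of clusters in chains in $\up x$.

Let $X_\V(k)$ be the dual space of $\Fr_\V(k)$. Valuations of $k$ variables on $X\in\V$ correspond to morphisms $X\to X_\V(k)$. Every frame in $\V$ is an upset of some $X_\V(k)$. The following standard facts \cite{CZ,Esa,Jon} will be used freely.

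\begin{fact}\label{fact:duality}\mbox{}
\begin{enumerate}
\item The spaces in $\V$ are closed under closed upsets and images, and $X\in\V$ iff $\up x\in\V$ for all $x\in X$.
\item Every rooted space, and every subdirectly irreducible algebra, in $\U\vee\W$ lies in $\U$ or in $\W$. If $\V$ is generated by finitely many frames, then its rooted spaces are the images of their rooted upsets.
\item If $\U\subseteq\V$, then $X_\U(k)$ is the closed upset $\{x\in X_\V(k)\mid\up x\in\U\}$. Hence $X_{\U\vee\W}(k)=X_\U(k)\cup X_\W(k)$.
\item A valuation on a closed upset $D$ of $X$ extends to $X$. Hence, for $X\in\V$, every morphism $D\to X_\V(k)$ extends to $X$.
\item For each finite $d$ there are finitely many points of depth at most $d$ in $X_\V(k)$, and they are isolated.
\item Every point of a clopen set $C$ sees some $y\in C$ such that $C\cap\up y$ lies in the cluster of $y$. In particular, every point sees a final cluster.
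\end{enumerate}
\end{fact}

The next fact collects Theorem 3.1, Corollaries 3.2 and 3.4, Propositions 4.1, 6.4 and 8.6, and Lemma 8.3 of \cite{DS}.

\begin{fact}\label{fact:DS}\mbox{}
\begin{enumerate}
\item The class $\{\A\in\V\mid\A\times\two\in\QQ(\Fr_\V)\}$ is a quasivariety, and it equals $\V$ iff $\V$ is ASC.
\item If $\V$ is ASC and $\A\in\V$ has a homomorphism into $\two$, then $\A\in\QQ(\Fr_\V)$. If $\A$ is also finitely presented, then $\A\in{\sf SP}(\Fr_\V)$.
\item A variety is SC iff it is ASC and McKinsey. Every nontrivial McKinsey algebra has a homomorphism into $\two$.
\item A variety with the finite model property is generated as a quasivariety by its rooted frames.
\end{enumerate}
\end{fact}

We mostly need (2) in its dual form. Let $\V$ be ASC, and let $D$ be a frame in $\V$ or a clopen upset of some $X_\V(l)$. If $D$ has an end point, then every nonempty clopen subset of $D$ meets the image of some morphism $X_\V(k)\to D$. In particular, every rooted frame in $\V$ with an end point is an image of some $X_\V(k)$.

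\section{Tight predecessors and first observations}\label{sec:tight}

Let $Y$ be a finite upset of a space. A \emph{tight predecessor} of $Y$ is a point $t$ with $\up t=Y\cup\{t\}$. So a root of $Y$ is a tight predecessor of $Y$, and the tight predecessors of $\emptyset$ are the end points. Let $Y^r$ be $Y$ with one new point added strictly below all others. A frame $G$, not necessarily in $\V$, is \emph{$\V$-complete} if every upset $Y\subseteq G$ with $Y^r\in\V$ has a tight predecessor in $G$.

\begin{lemma}\label{lem:nbhd}
A morphism from a closed upset $D$ of $X$ into a frame $G$ extends to a morphism on a clopen upset of $X$.
\end{lemma}

\begin{proof}
We may assume $D\neq\emptyset$. Extend the morphism to a continuous map $g\colon X\to G$. The set $C=\{x\mid g(\up x)=\up g(x)\}$ contains $D$ and is a Boolean combination of the sets $g^{-1}(a)$ and $\down g^{-1}(a)$ for $a\in G$. Restrict $g$ to $\Box C$.
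\end{proof}

The next lemma is a relative version, for finite algebras, of Ghilardi's extension criterion \cite{Ghi}.

\begin{lemma}\label{lem:ext}
Let $G$ be $\V$-complete and $D$ be a closed upset of $X\in\V$. Then every morphism $f\colon D\to G$ extends to $X$. In particular, if $G\in\V$, then $G^+$ embeds into $\Fr_\V$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nbhd} we may assume that $D$ is clopen. For $x\notin D$ put $Y(x)=f(D\cap\up x)$. Let $Y$ be minimal among these upsets and let $C=\{x\notin D\mid Y(x)=Y\}$. Then $C$ is clopen and, by minimality, $D\cup C$ is an upset. For $x\in C$ we map $\up x$ onto $Y^r$ by using $f$ on $D$ and sending the other points to the root. Hence $Y^r\in\V$, and $Y$ has a tight predecessor $t$. Sending $C$ to $t$ extends $f$ to a morphism on $D\cup C$.

Repeat this step. Each remaining point has $Y(x)\not\subseteq Y$, and the sets $Y(x)$ can only grow. So no upset of $G$ is chosen twice, and the process ends with $f$ defined on $X$. For the last assertion, regard $G$ as an upset of $X_\V(k)$ and extend its identity map.
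\end{proof}

Let $E_n$ consist of a final cluster with $n$ points, an additional end point, and one point below both. Thus $E_1$ is the three-point fork, and $E_{n+1}$ maps onto $E_n$. Every upset of $E_n$ has a tight predecessor.

\begin{lemma}\label{lem:real}\mbox{}
\begin{enumerate}
\item A finite upset $Y$ of $X_\V(k)$ with $Y^r\in\V$ has a tight predecessor in $X_\V(k)$. Hence $f(Y)$ has a tight predecessor for every morphism $f$ defined on $X_\V(k)$.
\item If a point of $X_\V(k)$ sees two different final clusters, one of them with $n$ points, then $E_n\in\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend the inclusion $Y\to X_\V(k)$ to $Y^r$ and take the image of the new point.

(2) Map the two clusters onto the two final clusters of $E_n$. By Lemma \ref{lem:ext} this extends to the upset generated by the given point, which has to go to the root.
\end{proof}

\begin{lemma}\label{lem:largest}
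Let $\V$ be an ASC variety generated by finitely many rooted frames, and let $G$ be one of them of the largest size. If $G$ has an end point, then it is $\V$-complete.
\end{lemma}

\begin{proof}
Take a surjective morphism $f\colon X_\V(k)\to G$ and a point $x$ sent to a root. By Fact \ref{fact:duality}(2), $|\up x|\leq|G|$. So $f$ is an isomorphism from $\up x$ to $G$, and Lemma \ref{lem:real}(1) applies.
\end{proof}

We define seven frames by generating relations, where $r\sim r'$ denotes a two-point cluster:
\[
\begin{array}{ll}
K_1:\ r<a<e_1,\ \ r<e_2; & K_5:\ r<a,b,c<e_1;\\
K_2:\ r<e_1,e_2,e_3; & K_6:\ r<c<a<e_1,\ \ r<b<e_1;\\
K_3:\ r<a,b,\ \ a<e_1,e_2,\ \ b<e_2,e_3;\quad & K_7:\ r\sim r'<a,b<e_1.\\
K_4:\ r\sim r'<e_1,e_2; &
\end{array}
\]
The five posets on this list are dual to Citkin's five prohibited Heyting algebras.

\begin{corollary}\label{cor:seven}
None of the varieties $\VV(K_1),\ldots,\VV(K_7)$ is ASC.
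\end{corollary}

\begin{proof}
Each of $K_1,\ldots,K_4$ has a pair $Y$ of end points without a tight predecessor, and $Y^r=E_1$ is in its variety by Lemma \ref{lem:real}(2). In $K_5,K_6,K_7$ the upset $Y=\{a,b,e_1\}$ has no tight predecessor, while $Y^r$ is the image obtained by identifying $c$ with $a$, or $r$ with $r'$. Apply Lemma \ref{lem:largest}.
\end{proof}

Suppose that a frame $G$ has a single final cluster, with at most $n$ points. Let $G[n]$ be obtained by enlarging that cluster to $n$ points. Clearly $G[n]$ maps onto $G$. Consider the following condition on a variety $\V$.
\begin{itemize}
\item[$(*)$] Every rooted frame $G\in\V$ without end points has a single final cluster, and there is $n$ such that $G[n]\in\V$ and $E_n\notin\V$.
\end{itemize}

\begin{proposition}\label{prop:necessary}
Every ASC variety $\V$ omits $K_1$, $K_2$ and $K_4$, and satisfies $(*)$.
\end{proposition}

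\begin{proof}
Suppose that $K\in\V$ is one of the three frames. Take a morphism $f\colon X_\V(k)\to K$ and a point $x$ with $f(x)=r$. Among the final clusters in $\up x$ choose $C$ of the least size, and then $C'$ with $f(C')\neq f(C)$. Define a map $\up x\to(C\cup C')^r$ as follows. It is the identity on $C'$ and sends each other final cluster onto $C$. A non-final point goes into $C$ if it does not see $C'$, into $C'$ if the only final cluster it sees is $C'$, and to the root otherwise. By Fact \ref{fact:duality}(5),(6) this is a surjective morphism. By Lemma \ref{lem:real}(1), the pair of end points $f(C\cup C')$ has a tight predecessor. But $K$ has no such pair.

Now let $G\in\V$ be a rooted frame without end points. Take a morphism $f$ from some $X_\V(k)$ into the disjoint union $G\sqcup\{e\}$ which sends a point $x$ to a root of $G$. Let $s$ be an end point of $X_\V(k)$. Then $f(s)=e$. Let $C$ be a final cluster in $\up x$ and $n=|C|$. The upset $f(C\cup\{s\})$ meets both summands, so it has no tight predecessor. Lemma \ref{lem:real} gives first $E_n\notin\V$, and then that $C$ is the only final cluster in $\up x$. Thus $f(C)$ is the only final cluster of $G$.

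Identify the final cluster of $G[n]$ with $C$. We map $\up x$ onto $G[n]$ by fixing the points of $C$, sending the other points of $f^{-1}(f(C))$ to one point of $C$, and using $f$ elsewhere. Hence $G[n]\in\V$.
\end{proof}

\section{Towers and finiteness}\label{sec:towers}

A rooted frame is a \emph{tower} if its clusters can be divided into \emph{layers} $L_0,\ldots,L_d$, each with one or two clusters, so that the following hold.
\begin{itemize}
\item[(T1)] A cluster in $L_i$ is strictly below a cluster in $L_j$ iff $i>j$, with at most one exception: if $L_0$ and $L_1$ have two clusters each, then one \emph{exceptional} cluster of $L_1$ may be below only one cluster of $L_0$.
\item[(T2)] A cluster with two immediate successor clusters is a singleton.
\end{itemize}

\begin{lemma}\label{lem:tower}
If $\W$ omits $K_1,\ldots,K_7$, then every rooted frame $G\in\W$ is a tower.
\end{lemma}

\begin{proof}
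For (T1) we may collapse the clusters and assume that $G$ is a poset with at least two points. We show by induction on depth that the non-final points of each $\up x$ form an ordinal sum of antichains of size at most two.

The point $x$ has at most two non-final immediate successors. Otherwise we map $\up x$ onto $K_5$ by sending $x$ to $r$, three such successors to $a,b,c$, and the rest to $e_1$. If there is at most one, the induction step is clear. If there are two, $u$ and $u'$, it suffices to show that they have the same non-final strict successors. Suppose that the set $T$ of non-final points of $\up u\setminus(\{u\}\cup\up u')$ is nonempty. Then
\[
x\mapsto r,\quad u\mapsto c,\quad T\mapsto a,\quad u'\mapsto b,\quad\text{the rest}\mapsto e_1
\]
maps $\up x$ onto $K_6$, a contradiction. So the non-final points of $G$ form layers $L_1,\ldots,L_d$. Let $L_0$ be the set of end points.

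Each $e\in L_0$ is above a point of $L_1$. Otherwise take a maximal $x<e$. It lies in some $L_i$ with $i\geq2$. Sending $x$ to $r$, $e$ to $e_2$, the other end points to $e_1$ and the rest to $a$ maps $\up x$ onto $K_1$.

As $K_2$ is omitted, each point of $L_1$ sees at most two end points. Suppose that $L_1$ has two points, seeing the sets $A$ and $B$ of end points, and let $x\in L_2$. If $A\cap B=\emptyset$, then $\up x$ maps onto $K_1$. If $A$ and $B$ intersect and are incomparable, then $\up x\cong K_3$. So one of them contains the other, and (T1) follows.

Return to the original frame. Two immediate successors of a cluster lie in the same layer. If that cluster were proper, the upset generated by it would map onto $K_4$ when the successors are final, and onto $K_7$ when they are not. This gives (T2).
\end{proof}

\begin{lemma}\label{lem:towercomplete}
Let $\V$ omit $K_1$ and let $G$ be a tower.
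\begin{enumerate}
\item Every nonempty upset $Y\subseteq G$ with $Y^r\in\V$ has a tight predecessor. So, if $G$ has an end point, it is $\V$-complete.
\item If $G$ has a single final cluster, $G[n]\in\V$ and $E_n\notin\V$, then $G^+\times\two$ embeds into $\Fr_\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume that $Y$ is not rooted. By (T1) it is generated by two incomparable clusters. They cannot be the exceptional cluster and the final cluster not above it, for then $Y^r$ would map onto $K_1$. So they form a layer $L_i$. Some cluster of $L_{i+1}$ is below both. By (T2) it is a single point, and this point is a tight predecessor of $Y$.

(2) The frame $G[n]$ is a tower. If an upset $Y$ of $G[n]\sqcup\{e\}$ meets both summands, then $Y^r$ maps onto $E_n$: send the non-final points of $Y$ into the final cluster of $G[n]$. Together with (1), this shows that $G[n]\sqcup\{e\}$ is $\V$-complete. Its dual algebra contains a copy of $G^+\times\two$, and embeds into $\Fr_\V$ by Lemma \ref{lem:ext}.
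\end{proof}

We need one more result from the literature.

\begin{proposition}[Citkin \cite{Cit78,Cit25}]\label{prop:Citkin}
A variety of Heyting algebras which contains none of the algebras of upsets of $K_1,K_2,K_3,K_5,K_6$ is locally finite.
\end{proposition}

The corresponding varieties of closure algebras need not be locally finite. A selection argument in the spirit of Bull's theorem \cite{Bull} provides a substitute.

\begin{lemma}\label{lem:finite}
Let $\W$ omit $K_1,\ldots,K_7$, let $v$ be a valuation on $X\in\W$, and let $\Phi$ be a finite set of terms closed under subterms. There are a surjective morphism $\pi$ from $X$ to a frame $M$ and a valuation $w$ on $M$ such that
\begin{equation}\label{eq:agree}
x\in v(\Diamond\psi)\iff\pi(x)\in w(\Diamond\psi)\qquad\text{whenever }\Diamond\psi\in\Phi.
\end{equation}
Consequently, $\W$ is generated as a quasivariety by its rooted frames.
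\end{lemma}

\begin{proof}
The Heyting algebras of open elements of members of $\W$ form a variety. If it contains the algebra of upsets of a finite poset, then that poset is in $\W$ \cite[Section 8.2]{DS}. So, by Proposition \ref{prop:Citkin}, the complements of the sets $v(\Diamond\psi)$, $\Diamond\psi\in\Phi$, generate a finite Heyting algebra. Dually, there is a surjective morphism $\rho$ from $X$ to a finite poset $P$ such that each of these sets is a union of fibres of $\rho$.

Put
\[
\tau(x)=\{\psi\in\Phi\mid x\in v(\psi)\},\qquad S(x)=\{\tau(y)\mid y\geq x,\ \rho(y)=\rho(x)\}.
\]
Both maps are locally constant. For $p\in P$ choose $x_p\in\rho^{-1}(p)$ with $|S(x_p)|$ least possible. Let $M=\{(p,\alpha)\mid p\in P,\ \alpha\in S(x_p)\}$, quasi-ordered by the first coordinate. Let $w$ make a variable true at $(p,\alpha)$ iff it belongs to $\alpha$.

By induction, a term $\psi\in\Phi$ is true at $(p,\alpha)$ iff $\psi\in\alpha$. Only the step for $\Diamond\psi$ needs an argument. If $\Diamond\psi$ is true at $(p,\alpha)$, then $\psi$ holds somewhere in the fibre of some $q\geq p$. So $\Diamond\psi$ holds on that fibre, and hence on the fibre of $p$. Conversely, let $\Diamond\psi$ hold on the fibre of $p$, and take a maximal $q\geq p$ on whose fibre it holds. Then $x_q$ sees a point $y\in v(\psi)$, and $\rho(y)=q$ by maximality. Thus $\psi$ is true at $(q,\tau(y))\in M$.

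For every $p$ and every value $S$ of $S(x)$ on $\rho^{-1}(p)$ fix a surjection $h_{p,S}\colon S\to S(x_p)$. Define
\[
\pi(x)=\bigl(\rho(x),\,h_{\rho(x),S(x)}(\tau(x))\bigr).
\]
This map is continuous and monotone. Given $q\geq\rho(x)$, choose $y\in\up x\cap\rho^{-1}(q)$ with $S(y)$ minimal. Then $S$ is constant on $\up y\cap\rho^{-1}(q)$, so $\pi$ sends this set onto $\{q\}\times S(x_q)$. Therefore $\pi$ is a surjective morphism. Since the truth of $\Diamond\psi\in\Phi$ depends only on the fibre, \eqref{eq:agree} follows.

Taking $\Diamond t\in\Phi$ shows that a term $t$ satisfiable in $\W$ is satisfiable in a frame from $\W$. Now use Fact \ref{fact:DS}(4).
\end{proof}

\section{Free algebras of a join}\label{sec:free}

Throughout this section $\U$ omits $K_1$, $\W$ omits $K_1,\ldots,K_7$, and at least one of the following holds:
\begin{itemize}
\item[(a)] $\U$ is a variety of McKinsey algebras;
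\item[(b)] every rooted frame in $\W$ with a proper final cluster is a chain of clusters.
\end{itemize}

\begin{lemma}\label{lem:hull}
Let $D$ be a closed upset of a rooted space $X\in\U$, and let $\pi\colon D\to M$ be a surjective morphism to a frame. Then $M$ is an upset of a $\W$-complete frame $Z\in\U$.
\end{lemma}

\begin{proof}
If $M$ has no end point, take $Z=M\sqcup\{e\}$. This clearly works for $M=\emptyset$. Otherwise (b) holds. Every nonempty non-rooted upset $Y$ of $Z$ then contains a proper final cluster, so $Y^r\notin\W$.

Assume that $M$ has an end point, and start with $Z=M$. As long as $Z$ has an upset $Y$ without a tight predecessor and with $Y^r\in\W$, add a \emph{new} point whose set of strict successors is $Y$. Such $Y$ is nonempty and not rooted. Observe that at all later stages
\begin{equation}\label{eq:unique}
\text{a new point $z$ is the only tight predecessor of }\up z\setminus\{z\}.
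\end{equation}

First we show that $Z$ stays in $\U$. Assume $Z\in\U$ and let $Y$ be as above. We need $Y^r\in\U$. By Lemma \ref{lem:tower}, $Y^r$ is a tower, and by (a) or (b) it has an end point. So it is $\U$-complete. By Lemma \ref{lem:ext}, the restriction of $\pi$ to $\pi^{-1}(Y\cap M)$ extends to a morphism $X\to Y^r$. Let $y$ be the image of a root of $X$. Then $Y\cap M\subseteq\up y$, and it suffices to show that $y$ is the root of $Y^r$.

Suppose that $y\in Y$. Since $Y$ is not rooted, we may choose $z$ in a maximal cluster of $Y\setminus\up y$. Then $z$ is new, and $\up z\setminus\{z\}$ is a nonempty upset of the tower $\up y$. As $\up z\in\U$, Lemma \ref{lem:towercomplete}(1) gives a tight predecessor of this upset in $\up y$. This contradicts \eqref{eq:unique}.

It remains to show that the process stops. Let $t$ be new and let $L_0,\ldots,L_d$ be the layers of $\up t$. Then $L_{d-1}$ has two clusters. If $d\geq3$, they have the same strict successors. If one of them were a new point, both would have two immediate successors and be singletons by (T2), contrary to \eqref{eq:unique}. So either $t$ has depth at most $3$, or all its strict successors lie in $M$. Thus the depth of new points is bounded. A new point is determined by its strict successors, so by induction only finitely many points of each depth are ever added.
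\end{proof}

\begin{proposition}\label{prop:key}
For $\V=\U\vee\W$ we have $\Fr_\U\in\QQ(\Fr_\V)$.
\end{proposition}

\begin{proof}
It suffices to prove $\Fr_\U(k)\in{\sf SP}(\Fr_\V(k))$ for each $k$. Let $t$ be a term true at a point $x_0\in X_\U(k)$ under the canonical valuation $v$. We have to find a morphism $X_\V(k)\to X_\U(k)$ whose image meets $v(t)$.

Work inside $X_\V(k)$, and put $X=\up x_0$ and $D=X\cap X_\W(k)$. Let $\Phi$ be the set of subterms of $\Diamond t$. Lemma \ref{lem:finite} gives $\pi\colon D\to M$ and $w$. By Lemma \ref{lem:nbhd}, $\pi$ extends to a morphism, also denoted by $\pi$, on a clopen upset $D'$ of $X$. The points satisfying \eqref{eq:agree} form a clopen set containing the upset $D$. So, after shrinking $D'$, we may assume that \eqref{eq:agree} holds on $D'$.

Let $v'$ be the valuation on $X$ which is the pullback of $w$ along $\pi$ on $D'$, and agrees with $v$ on variables outside $D'$. On $D'$ the valuations $v$ and $v'$ agree on all $\Diamond\psi\in\Phi$. Outside $D'$ they agree on all terms of $\Phi$, by induction. Indeed, let $y\geq x$ witness $\Diamond\psi$ at $x$ under one of them. If $y\notin D'$, then $\psi$ holds at $y$ under the other. If $y\in D'$, then $\Diamond\psi$ does. In both cases $\Diamond\psi$ holds at $x$. In particular, $x_0\in v'(\Diamond t)$.

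Take $Z\supseteq M$ from Lemma \ref{lem:hull} and extend $w$ to $Z$ in any way. By Lemma \ref{lem:ext}, $\pi|_D$ extends to a morphism $X_\W(k)\to Z$. The pullback of $w$ along it agrees with $v'$ on $D$. Together they form a valuation on the closed upset $X\cup X_\W(k)$. Extend this valuation to $X_\V(k)$, and let $g\colon X_\V(k)\to X_\V(k)$ be the corresponding morphism.

Like every such morphism, $g$ sends $X_\U(k)$ into itself. On $X_\W(k)$ it factors through $Z\in\U$. Hence its image lies in $X_\U(k)$. This image is an upset and contains $g(x_0)\in v(\Diamond t)$, so it meets $v(t)$.
\end{proof}

\section{ASC for joins of varieties of closure algebras}

\subsection{Joins with SC varieties}
We are ready for the main result.

\begin{theorem}\label{thm:main}
For a variety $\W$ of closure algebras the following conditions are equivalent:
\begin{enumerate}
\item for every variety $\U$ of McKinsey algebras, $\U\vee\W$ is ASC if and only if $\U$ is SC;
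\item $\W$ is ASC and $\W^M$ is hereditarily SC;
\item $\W$ omits $K_1,\ldots,K_7$ and satisfies $(*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) The variety $\VV(\two)$ is SC, so $\W$ is ASC. If $\U\subseteq\W^M$, then $\U\vee\W=\W$, so $\U$ is SC.

\noindent(2)$\Rightarrow$(3) The frames $K_1,\ldots,K_7$ are McKinsey. Apply Corollary \ref{cor:seven} and Proposition \ref{prop:necessary}.

\noindent(3)$\Rightarrow$(1) Put $\V=\U\vee\W$. By Proposition \ref{prop:necessary}, each side of the equivalence implies that $\U$ omits $K_1$. So we may assume that $\U$, and hence $\V$, omits $K_1$.

We first check that $\A\times\two\in\QQ(\Fr_\V)$ for all $\A\in\W$. By Lemmas \ref{lem:tower} and \ref{lem:finite} and Fact \ref{fact:DS}(1), it is enough to consider $\A=G^+$ for a tower $G\in\W$. If $G$ has an end point, then $G^+$ embeds into $\Fr_\V$ by Lemmas \ref{lem:towercomplete}(1) and \ref{lem:ext}, and so does $\two$. Otherwise take $n$ from $(*)$. Since $n\geq2$ and $\U$ is McKinsey, $E_n\notin\U$. Thus $E_n\notin\V$, and Lemma \ref{lem:towercomplete}(2) applies.

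Suppose that $\U$ is SC. Proposition \ref{prop:key} gives $\U=\QQ(\Fr_\U)\subseteq\QQ(\Fr_\V)$. As $\U\cup\W$ generates $\V$ as a quasivariety, $\V$ is ASC by Fact \ref{fact:DS}(1).

Conversely, suppose that $\V$ is ASC, and let $\A\in\U$ be subdirectly irreducible. We show that $\A\in\QQ(\Fr_\U)$.

\noindent\emph{Case when $\A\in\W$.} The variety $\U\cap\W$ is generated as a quasivariety by its rooted frames. They are towers with end points, so their dual algebras embed into $\Fr_\U$.

\noindent\emph{Case when $\A\notin\W$.} By Fact \ref{fact:DS}(2),(3) we have $\A\in\QQ(\Fr_\V)$. Moreover, $\Fr_\V$ embeds into $\Fr_\U\times\Fr_\W$. Being subdirectly irreducible, $\A$ embeds into an ultrapower of $\Fr_\U$ or of $\Fr_\W$. The latter is excluded.
\end{proof}

The proof also describes the admissible rules of the join when $\U$ is not SC.

\begin{corollary}
Let $\W$ be as in Theorem \ref{thm:main}, and let $\U$ be a McKinsey variety omitting $K_1$. Then $\QQ(\Fr_{\U\vee\W})=\QQ(\Fr_\U,\Fr_\W)$. That is, a rule is admissible in the intersection of the two logics iff it is admissible in both.
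\end{corollary}

\begin{proof}
The algebra $\Fr_{\U\vee\W}$ embeds into $\Fr_\U\times\Fr_\W$. For the other inclusion use Proposition \ref{prop:key}, and note that $\Fr_\W$ embeds into $\Fr_\W\times\two$, which is in $\QQ(\Fr_{\U\vee\W})$ by the proof above.
\end{proof}

The Blok--Esakia isomorphism between the lattices of varieties of Heyting algebras and of Grzegorczyk algebras preserves and reflects SC \cite[Theorem 5.4.7]{Ryb97}. Since Grzegorczyk algebras are McKinsey, Theorem \ref{thm:main} gives the following characterization of Citkin's logics.

\begin{corollary}
An intermediate logic $L'$ is hereditarily SC if and only if, for every intermediate logic $L$, the logic $L\cap L'$ is SC exactly when $L$ is SC.
\end{corollary}

Next we determine what may replace the variety of monadic algebras in \cite[Theorem 8.7]{DS}. Put $K_8=E_2$.

\begin{theorem}\label{thm:hereditary}
For a variety $\mathcal M$ of closure algebras the following conditions are equivalent:
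\begin{enumerate}
\item $\U\vee\W$ is ASC for every SC variety $\U$ and every subvariety $\W$ of $\mathcal M$;
\item $\mathcal M$ is hereditarily ASC;
\item $\mathcal M$ omits $K_1,\ldots,K_8$.
\end{enumerate}
There is a largest such variety, and it is finitely based.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) Take $\U=\VV(\two)$.

\noindent(2)$\Rightarrow$(3) Corollary \ref{cor:seven} excludes $K_1,\ldots,K_7$. The variety $\VV(E_2)$ contains the two-point cluster and no larger one. So it violates $(*)$ and is not ASC.

\noindent(3)$\Rightarrow$(1) A subvariety $\W$ omits $E_n$ for all $n\geq2$. By Lemma \ref{lem:real}(2), a rooted frame in $\W$ without end points has a single final cluster. Taking its size for $n$ verifies $(*)$. Apply Theorem \ref{thm:main}.

Finally, a variety omits a rooted frame iff it satisfies the Jankov--Fine identity of that frame \cite{CZ}. So (3) is expressed by eight identities.
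\end{proof}

\subsection{Joins with ASC varieties}
Now we weaken the assumption on $\U$.

\begin{proposition}\label{prop:ASC}
Let $\W$ omit $K_1,\ldots,K_7$. Assume that every rooted frame $G\in\W$ with a proper final cluster is either a single cluster, or a chain of clusters with $G[n]\in\W$ for all large $n$. Then $\U\vee\W$ is ASC for every ASC variety $\U$. In particular, this holds when $\W$ is the variety of all S4.3-algebras.
\end{proposition}

\begin{proof}
Put $\V=\U\vee\W$. By Proposition \ref{prop:necessary}, $\U$ omits $K_1$, and hence so does $\V$. Proposition \ref{prop:key} applies by (b). So $\A\times\two\in\QQ(\Fr_\V)$ for all $\A\in\U$. It remains to check the same for $\A=G^+$, where $G\in\W$ is a tower not in $\U$. If $G$ has an end point, use Lemmas \ref{lem:towercomplete}(1) and \ref{lem:ext}.

Assume that it has none. Note that $\W$ omits $E_n$ for all $n\geq2$. By Lemma \ref{lem:towercomplete}(2), we only need $n$ with $G[n]\in\W$ and $E_n\notin\U$. If $G$ is a cluster, take $n=|G|$, since $G\notin\U$ is an upset of $E_n$. Otherwise any large $n$ works, because $\U$ omits some $E_m$. Indeed, if $E_2\in\U$, apply $(*)$ in $\U$ to the two-point cluster.
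\end{proof}

Let $K_9$ be the frame consisting of one point below a two-point cluster.

\begin{theorem}\label{thm:ASC}
For a variety $\mathcal M$ of closure algebras the following conditions are equivalent:
\begin{enumerate}
\item $\U\vee\W$ is ASC for every ASC variety $\U$ and every subvariety $\W$ of $\mathcal M$;
\item $\mathcal M$ omits $K_1,\ldots,K_9$;
\item $\mathcal M$ is the join of a hereditarily SC variety and a variety of monadic algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) By Theorem \ref{thm:hereditary}, only $K_9$ needs attention. Let $\U$ be generated by $E_2$ and the three-point cluster. Its rooted frames are $E_2$, $E_1$, the two-point chain, and the clusters with at most three points. It satisfies Theorem \ref{thm:main}(3) with $n=3$, so it is ASC. The variety $\U\vee\VV(K_9)$ contains $E_2$, and contains $K_9[n]$ only for $n=2$. So it violates $(*)$ and is not ASC.

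\noindent(2)$\Rightarrow$(1),(3) Let $G\in\mathcal M$ be a rooted frame with a proper final cluster. As $K_8$ is omitted, $G$ has no other final cluster. As $G$ does not map onto $K_9$, it has no non-final point. So $G$ is a cluster, and Proposition \ref{prop:ASC} gives (1). By Lemma \ref{lem:finite}, $\mathcal M$ is generated by $\mathcal M^M$ and by clusters. By Theorem \ref{thm:hereditary} and Fact \ref{fact:DS}(3), $\mathcal M^M$ is hereditarily SC. This gives (3).

\noindent(3)$\Rightarrow$(2) A hereditarily SC variety omits $K_1,\ldots,K_7$ by Corollary \ref{cor:seven}, and omits $K_8,K_9$ because it is McKinsey. Rooted monadic frames are clusters. Use Fact \ref{fact:duality}(2).
\end{proof}

\subsection{ASC without unitary unification}
The algebra $E_1^+$ is denoted by ${\sf B}(\two^2\oplus\mathbf 1)$ in \cite{DS}. So the following statement contains \cite[Theorem 8.11]{DS}.

\begin{theorem}\label{thm:unification}
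Let $\U$ be SC, and let $\W$ be a non-McKinsey variety satisfying the conditions of Theorem \ref{thm:main}. Assume that $E_1\in\V=\U\vee\W$. Then
\begin{enumerate}
\item $\V$ is ASC and not SC;
\item the finitely presented unifiable algebra $E_1^+\times E_1^+$ does not embed into $\Fr_\V$;
\item unification in $\V$ is not unitary.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Use Theorem \ref{thm:main} and Fact \ref{fact:DS}(3).

\noindent(2) The algebra is finite and has a homomorphism into $\two$, so it is finitely presented and unifiable. An embedding would give a surjective morphism $f\colon X_\V(k)\to E_1\sqcup E_1$. Take an end point $s$ of $X_\V(k)$, and a point $x$ sent to the root of the summand not containing $f(s)$. Then $x$ sees at least two final clusters. Let $C$ be one of them. By the two parts of Lemma \ref{lem:real}, $f(C\cup\{s\})$ has a tight predecessor. But it meets both summands.

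\noindent(3) By Fact \ref{fact:DS}(2), the unifiers of this algebra separate its elements. A most general unifier would therefore be injective, contrary to (2). This is the argument of \cite[Lemma 7.15]{DS}. Item (3) is also known from \cite{Dzi}.
\end{proof}

\section{Examples}\label{sec:examples}

Let $Lev_3$ be the poset of nonempty subsets of $\{1,2,3\}$ under reverse inclusion. The variety $\VV(Lev_3)$ is one of the SC varieties used in \cite[Theorem 8.11]{DS}. We show first that it cannot play the role of $\W$.

\begin{example}{\bf Two SC varieties whose join is not ASC.}
Let $G$ be the following nine-point poset. It has end points $e_1,e_2$ and three \emph{middle} points $a<e_1$ and $y,z<e_1,e_2$. For each pair of middle points it has a \emph{pair point}, whose immediate successors are the members of the pair. Finally, it has a root.

The variety $\U=\VV(G)$ omits $K_1$. Indeed, every point of $G$ which sees both end points sees a tight predecessor of $\{e_1,e_2\}$, and $K_1$ has no such predecessor. The proper rooted upsets of $G$ are towers, so they are $\U$-complete.

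We check that $G$ is $\U$-complete too. Let $Y\subseteq G$ be an upset with $Y^r\in\U$. If $Y$ misses a middle point, then it lies in a proper rooted upset and we are done. Otherwise take a surjective morphism $g\colon\up x\to Y^r$ with $x\in G$. It permutes $e_1,e_2$. A preimage of $y$ or $z$ sees both end points, so it sees $y$ or $z$, and that point has the same image. Thus $g$ permutes $y,z$. A preimage of $a$ is non-final and sees only one end point, so it is $a$. Hence $x$ is the root of $G$. The pair points go to tight predecessors of the three upsets generated by pairs of middle points. So $Y$ contains all pair points, and the root of $G$ is a tight predecessor of $Y$.

By Lemma \ref{lem:ext} and Fact \ref{fact:duality}(2), all subdirectly irreducible members of $\U$ embed into $\Fr_\U$. So $\U$ is SC.

Now let $Y=\{a,y,z,e_1,e_2\}$. It has no tight predecessor in $G$, but $Y^r$ is the image of $Lev_3$ obtained by identifying two end points. By Lemma \ref{lem:largest}, $\U\vee\VV(Lev_3)$ is not ASC.\qed
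\end{example}

One might now expect that $\W^M$ is hereditarily SC whenever $\U\vee\W$ is ASC for all SC varieties $\U$. This is false.

\begin{example}\label{ex:J}{\bf Preservation of SC without hereditary SC.}
Consider the seven-point poset
\[
J:\quad r<a,b,\qquad a<y,\qquad b<y,z,\qquad y,z<e_1,e_2.
\]
Let $N$ be its image obtained by identifying $e_1$ with $e_2$. A further identification of $y$ with $e_1$ gives $K_6$. So $\W=\VV(J)$ is not hereditarily SC. We prove that nevertheless $\U\vee\W$ is SC for every SC variety $\U$. Let $J_0$ be the subposet $J\setminus\{b\}$.

\begin{claim}\label{cl:J0}
$\U$ omits $J_0$.
\end{claim}

\begin{proof}
Otherwise take a morphism $f\colon X_\U(k)\to J_0$ and a point $x$ with $f(x)=r$. Recall that $\U$ is McKinsey and omits $K_1,K_2,K_4$. Call $u$ a \emph{bridge} over end points $s_1,s_2$ if $\up u=\{u,s_1,s_2\}$ and $f(s_i)=e_i$. Then $f(u)\in\{y,z\}$. Since $E_1\in\U$, there is a bridge over every such pair of end points.

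Choose $u\geq x$ maximal in $f^{-1}(y)$, as in Fact \ref{fact:duality}(6). Its strict successors go to $e_1$ or $e_2$. Suppose that one of them is non-final, and by symmetry that it goes to $e_1$. Send the cluster of $u$ to $r$, the non-final points of $f^{-1}(e_1)$ to $a$, and use $f$ elsewhere. This maps $\up u$ onto $K_1$, which is impossible. So all strict successors of $u$ are end points. As $K_2$ and $K_4$ are omitted, $u$ is a bridge. In the same way $x$ sees a bridge sent to $z$.

Compare these two with a bridge over the first end point of one and the second end point of the other. We obtain bridges $u,u'$ with different images, which share an end point and whose end points lie in $\up x$. Put $Y=\up u\cup\up u'$. Then $f(Y)=\{y,z,e_1,e_2\}$ has no tight predecessor in $J_0$, so $Y^r\notin\U$. If $u,u'$ shared both end points, $Y^r$ would be an image of $J_0$. Hence $x$ sees three end points and $Y^r\cong K_3\notin\U$.

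The upsets of $Lev_3$ without a tight predecessor consist of the three end points and zero, one or two further points. With a root added, they map onto $K_2$, $K_1$ and $K_3$, respectively. So $Lev_3$ is $\U$-complete. By Lemma \ref{lem:ext}, applied to three end points, $\up x$ maps onto $Lev_3$. Thus $Lev_3\in\U$.

Regard $Y$ as an upset of $Lev_3$, extend the inclusion $Y\to X_\U(k)$ to $Lev_3$, and compose with $f$. The non-root point outside $Y$ sees two end points with the same image $e_i$, so it goes to $e_i$. Then the root goes to a tight predecessor of $f(Y)$, a contradiction.
\end{proof}

Call a poset \emph{layered} if it is an ordinal sum of antichains of size at most two. Equivalently, no point is incomparable with two different points. This property passes to upsets and images. Every non-injective morphism of finite posets factors through an identification of two points with the same strict successors, or of a point with its only immediate successor. In $J$, $N$ and $K_6$, all such identifications other than the two used above give layered posets. The proper rooted upsets of $J$ are layered as well. So every rooted frame in $\W$ is $J$, $N$, $K_6$, or layered.

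The finitely many layered ones generate a McKinsey variety omitting $K_1,\ldots,K_8$. By Theorem \ref{thm:hereditary}, its join with $\U$ is SC. Hence we may assume that $\U$ contains all layered rooted frames of $\W$.

Put $\V=\U\vee\W$. It omits $J_0$ by Claim \ref{cl:J0} and the list just given. The only upset of $J$ without a tight predecessor is $J_0\setminus\{r\}$, so $J$ is $\V$-complete. Thus $J^+$, $N^+$ and $K_6^+$ embed into $\Fr_\V$. It remains to show that $\Fr_\U\in\QQ(\Fr_\V)$.

\begin{claim}\label{cl:root}
If $Y$ is a finite upset of a rooted space $X\in\U$ and $Y^r\in\W$, then $Y^r\in\U$.
\end{claim}

\begin{proof}
Suppose not. Then $Y^r$ is $J$, $K_6$ or $N$. In each case we embed $Y$ as an upset in a $\U$-complete frame and extend the embedding to $X$ by Lemma \ref{lem:ext}. A root of $X$ goes to a point seeing all of $Y$.

If $Y^r=J$, use $J$. We get $J\in\U$, a contradiction.

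If $Y^r=K_6$, identify $Y$ with $\{a,y,z,e_1\}\subseteq N$. This is the only upset of $N$ without a tight predecessor, so $N$ is $\U$-complete. We get $N\in\U$, and hence $K_6\in\U$, a contradiction.

If $Y^r=N$, let $H$ be $Y$ with a tight predecessor of $\{a,y,z,e_1\}$ added. The only upsets of $H$ without a tight predecessor are $Y$ and $H$. Identifying $y$ with $e_1$ maps $H^r$ onto $N$. So $H$ is $\U$-complete. But no point of $H$ sees all of $Y$.
\end{proof}

Let $C$ be a clopen neighbourhood of a point $x\in X_\U(k)$. Let $B$ be the set of points of depth at most $3$ outside $\up x$. Then $D=X_\U(k)\setminus\down B$ is a clopen upset containing $x$. Since $\U$ is SC, there is a morphism $f\colon X_\U(l)\to D$ whose image meets $C$.

Each $p\in X_\V(l)\setminus X_\U(l)$ is the root of a copy of $J$, $N$ or $K_6$, and so has depth $4$. Thus these points are finitely many and isolated, and $Y_p=\up p\setminus\{p\}$ lies in $X_\U(l)$. Morphisms do not increase depth, so $f(Y_p)\subseteq\up x$. Moreover, $f(Y_p)^r$ is an image of $\up p\in\W$. By Claim \ref{cl:root} and Lemma \ref{lem:real}(1), $f(Y_p)$ has a tight predecessor in $X_\U(k)$. Sending each $p$ to such a point extends $f$ to a morphism $X_\V(l)\to X_\U(k)$ whose image meets $C$. Hence $\Fr_\U(k)\in{\sf SP}(\Fr_\V)$ for all $k$, and $\V$ is SC.\qed
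\end{example}

Example \ref{ex:J} shows that neither the ``only if'' in Theorem \ref{thm:main}(1) nor the passage to subvarieties in Theorem \ref{thm:hereditary}(1) can be dropped. It leaves the following question.

\begin{problem}
Is there a largest variety $\W$ such that $\U\vee\W$ is SC for every SC variety $\U$ of closure algebras?
\end{problem}

\end{document}
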